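\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Real}{Re}
\newcommand{\vL}{\varLambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title{Almost Multiplicative Maps and Meyer Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strungaru's characterisation of Meyer sets in
locally compact Abelian groups. The central step rounds each point of
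the group to a nearby point of the set, composes this rounding with a
character, and corrects the result by a single average. The same
completion argument then yields both the required model sets and the
description of sup-almost periodic measures as weighted model combs.
We do not assume $\sigma$-compactness. One implication of the original
statement, from harmonious sets to Meyer sets, fails without a further
hypothesis. We prove it for metrisable groups and give a counterexample
in general.
\end{abstract}

\maketitle

\section{Introduction}

Since the discovery of quasicrystals \cite{She}, cut and project sets,
or model sets, have been the standard examples of aperiodic long-range
order. Meyer had studied them earlier, for reasons coming from harmonic
analysis and number theory \cite{Mey}. He found that their relatively
dense subsets can be recognised from their difference sets, and also
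from the behaviour of characters along them. In $\RR^d$, the list of
equivalent conditions was completed by Lagarias \cite{Lag1} and Moody
\cite{Moo}. Strungaru \cite{Str} gave such a list for $\sigma$-compact
locally compact Abelian groups (LCAGs), and connected it with almost
periodic measures.

The difficulty in these results is to get from an additive condition,
such as $\vL-\vL\subset\vL+F$ with $F$ finite, to characters or to a cut
and project scheme. In $\RR^d$, the classical method lifts $\vL$ to a
free Abelian group of finite rank and shows that the lift is within
bounded distance of a linear map; see \cite{Mey,Sch,Moo,Lag2}. Strungaru
takes an autocorrelation of an autocorrelation of $\vL$, and uses
Eberlein's theory of weakly almost periodic functions to show that this
measure is strongly almost periodic. More recent proofs rest on additive
combinatorics. Machado \cite{Mac1} treats all amenable groups by the
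methods developed for approximate subgroups, and Konieczny \cite{Kon}
derives the Euclidean case from the Freiman--Ruzsa theorem.

We take a more direct route. Let $s\colon G\to\vL$ round each point to a
nearby point of $\vL$. Then $s(x+y)-s(x)-s(y)$ takes only finitely many
values. If a character $\chi$ is close to $1$ at these values, the map
$\chi\circ s$ is almost multiplicative, and hence close to a character
$\psi$. Since $s$ takes finitely many values near $0$, we can also force
$\psi$ to lie in a fixed compact subset of $\widehat G$. On $\vL$,
however, $\chi\circ s$ is just $\chi$. Approximation of characters on
the infinite set $\vL$ is thus reduced to approximation on a finite set.

The ingredients are known. Stability of homomorphisms goes back to Hyers
\cite{Hye}, and for characters to Cenzer \cite{Cen} and Kazhdan
\cite{Kaz}. The map $s$ plays the part of the lift in the Euclidean
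proofs, which are the closest earlier arguments known to us. Bounded
cocycles were related to approximate lattices by Hrushovski \cite{Hru}
and Machado \cite{Mac2}. Our contribution is to apply stability directly
to $\chi\circ s$, so that no structure theory of $G$, or of the group
generated by $\vL$, is needed.

The paper is arranged as follows. Section~\ref{sec:cps} contains a short
form of the completion argument of Baake and Moody \cite{BM}, in the
setting to which it was adapted in \cite{Str}. In
Section~\ref{sec:combs}, it gives the first of the two theorems
displayed in the introduction of \cite{Str}.

\begin{theorem}\label{thm:combs}
Let $\omega\neq0$ be a discrete regular measure on an LCAG $G$. Then
$\omega$ is sup-almost periodic if and only if $\omega=\omega_g$ for some
cut and project scheme $(G\times H,\cL)$ and some uniformly continuous
$g\in C_0(H)$.
\end{theorem}

Section~\ref{sec:dual} applies the same argument to the
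$\varepsilon$-dual sets $\vL^\varepsilon$. The rounding argument is
carried out in Section~\ref{sec:almost}, and leads to the main result.

\begin{theorem}\label{thm:main}
For a relatively dense subset $\vL$ of an LCAG $G$, consider the
following conditions.
\begin{itemize}\itemsep=1pt
\item[(i)] $\vL$ is contained in a model set.
\item[(ii)] $\vL$ is harmonious.
\item[(iii)] $\vL^\varepsilon$ is relatively dense for every
  $0<\varepsilon<2$.
\item[(iv)] $\vL^\varepsilon$ is a model set for every
  $0<\varepsilon<\sqrt2$.
\item[(v)] $\vL^\varepsilon$ is a model set for some
  $0<\varepsilon<\sqrt2$.
\item[(vi)] $\vL^\varepsilon$ is relatively dense for some
  $0<\varepsilon<\sqrt2/3$.
\item[(vii)] $\vL$ is an almost lattice.
\item[(viii)] $\vL-\vL-\vL$ is locally finite.
\end{itemize}
Conditions {\rm (i)} and {\rm (iii)--(viii)} are equivalent, and they
imply {\rm (ii)}. If $G$ is metrisable, all eight conditions are
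equivalent.
\end{theorem}

In \cite{Str}, the group is $\sigma$-compact, and the constants are
$\sqrt3/2$ in (iv) and (v), and $\sqrt3/6$ in (vi). Each of those three
conditions follows from our (iv) and implies our (v) or (vi), so they are
covered by Theorem~\ref{thm:main}.

In two places we assume something that \cite{Str} does not, because the
statement is false otherwise. First, (ii) is claimed there to imply the
other conditions in every $\sigma$-compact LCAG. The proof uses that
$\widehat G$ is $\sigma$-compact, which holds precisely when $G$ is
metrisable. Example~\ref{ex:bohr} in the Appendix shows that the
implication can fail in a non-metrisable $\sigma$-compact group. Second,
the zero measure has to be excluded from Theorem~\ref{thm:combs}, since
some groups have no cut and project scheme; see Remark~\ref{rem:zero}.

\section{The Baake--Moody construction for a single function}\label{sec:cps}

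From now on, $G$ is an arbitrary LCAG. A set $A\subset G$ is
\emph{locally finite} if it meets each compact set in finitely many
points, and \emph{relatively dense} if $A+K=G$ for some compact $K$. For
a function $h$, we write $\|h\|_A:=\sup_{x\in A}|h(x)|$.

A \emph{cut and project scheme} $(G\times H,\cL)$ consists of an LCAG $H$
and a discrete, relatively dense subgroup
\[
  \cL=\{(x,x^\star)\mid x\in L\}\subset G\times H,
\]
where $L$ is a subgroup of $G$ and $x\mapsto x^\star$ is a homomorphism
from $L$ to $H$ with dense image. For $W\subset H$, put
$\oplam(W):=\{x\in L\mid x^\star\in W\}$. This is a \emph{model set} if
the \emph{window} $W$ is precompact and has non-empty interior. We begin
with two standard facts.

\begin{lemma}\label{lem:model}
If $W$ is precompact, then $\oplam(W)$ is locally finite. If $W$ has
non-empty interior, then $\oplam(W)$ is relatively dense.
\end{lemma}

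\begin{proof}
For compact $K\subset G$, the discrete subgroup $\cL$ meets
$K\times\overline W$ in a finite set. This is the first claim. For the
second, write $G\times H=\cL+K\times C$ with $K$ and $C$ compact.
Decomposing the points $(x,0)$ gives $G=\oplam(-C)+K$. As $L^\star$ is
dense, $-C\subset W^\circ+E^\star$ for a finite set $E\subset L$. Hence
$G=\oplam(W)+E+K$.
\end{proof}

For $f\colon G\to\CC$, not necessarily continuous, and $\delta>0$, let
\[
  P_\delta(f):=\{t\in G\mid \|f(t+\cdot)-f\|_G<\delta\}.
\]
All the schemes we need come from the next result.

\begin{proposition}\label{prop:cps}
Let $f\colon G\to\CC$ be non-zero. Suppose that $S_a:=\{|f|>a\}$ is
locally finite for all $a>0$, and that $P_\delta(f)$ is relatively dense
for all $\delta>0$. Then there are a cut and project scheme
$(G\times H,\cL)$ with $L=G$ and a uniformly continuous $g\in C_0(H)$
such that $f(x)=g(x^\star)$ for all $x\in G$.
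\end{proposition}

\begin{proof}
Let $H$ be the Hausdorff completion of the abstract group $G$ in the
translation invariant pseudo-metric
\[
  d(x,y):=\min\bigl\{1,\,\|f(x+\cdot)-f(y+\cdot)\|_G\bigr\},
\]
and let $x\mapsto x^\star$ be the completion map. Since
$|f(x)-f(y)|\le d(x,y)$ whenever $d(x,y)<1$, there is a uniformly
continuous $g$ on $H$ with $f(x)=g(x^\star)$. For each $\delta>0$, fix a
compact set $K_\delta$ with $G=P_\delta(f)+K_\delta$.

Let $0<\delta<a$ and $x\in S_a$. Write $x=t+k$ with $t\in P_\delta(f)$
and $k\in K_\delta$. Then $d(x,k)<\delta$, and $k$ lies in the finite set
$S_{a-\delta}\cap K_\delta$. So $S_a$ is totally bounded. Its image is
dense in the open set $V_a:=\{|g|>a\}$, which therefore has compact
closure. Since $V_a\ne\varnothing$ for small $a$, the group $H$ is
locally compact, and $g\in C_0(H)$.

Let $\cL:=\{(x,x^\star)\mid x\in G\}$. Choose $a>0$ and a precompact open
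set $U\subset G$ which meets $S_a$. The open set $U\times V_a$ meets
$\cL$ in a finite non-empty set, so the group $\cL$ is discrete.

Finally, choose $\delta>0$ such that the closed ball $B\subset H$ of
radius $2\delta$ about $0$ is compact. Given $(x,h)\in G\times H$, pick
$y\in G$ with $d(h,y^\star)<\delta$, and write $x-y=t+k$ with
$t\in P_\delta(f)$ and $k\in K_\delta$. Then
\[
  (x,h)=\bigl(y+t,(y+t)^\star\bigr)+(k,\,h-y^\star-t^\star)
  \in\cL+K_\delta\times B,
\]
so $\cL$ is relatively dense.
\end{proof}

\section{Weighted model combs}\label{sec:combs}

Let $\omega=\sum_x f(x)\,\delta_x$ be a discrete regular measure, so that
$\sum_{x\in K}|f(x)|<\infty$ for each compact $K$. It is called
\emph{sup-almost periodic} if $P_\delta(f)$ is relatively dense for all
$\delta>0$. Given a cut and project scheme and a function $g$ on $H$, we
write $\omega_g:=\sum_{x\in L}g(x^\star)\,\delta_x$.

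\begin{proof}[Proof of Theorem~\ref{thm:combs}]
By regularity, the sets $\{|f|>a\}$ are locally finite for $a>0$. If
$\omega$ is sup-almost periodic, Proposition~\ref{prop:cps} thus gives
$\omega=\omega_g$.

Conversely, let $\omega=\omega_g$ and $\delta>0$. Choose a neighbourhood
$U$ of $0\in H$ with $\|g(u+\cdot)-g\|_H<\delta$ for all $u\in U$. As
$f(x)=g(x^\star)$ on the group $L$ and $f=0$ elsewhere, we have
$\oplam(U)\subset P_\delta(f)$. Now apply Lemma~\ref{lem:model}.
\end{proof}

\begin{remark}\label{rem:zero}
For $\omega=0$, Theorem~\ref{thm:combs} would only say that $G$ has a cut
and project scheme. Groups without one go back to Meyer
\cite[Ch.~II]{Mey}. For instance, let $G$ consist of the sequences in
$(\ZZ/4\ZZ)^\NN$ with finitely many odd entries, with
$G_0=\{0,2\}^\NN$ as a compact open subgroup. The homomorphism
$x\mapsto 2x$ has infinite image, contained in $G_0$. It is locally
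constant, so it takes finitely many values on each compact set. It would
also take finitely many values on a model set $\oplam(W)$, because
$\oplam(W+W)\cap G_0$ is finite. This contradicts the relative denseness
of $\oplam(W)$. \exend
\end{remark}

\section{$\varepsilon$-dual sets}\label{sec:dual}

By a \emph{character} we mean any homomorphism $G\to U(1)$, continuous or
not. The continuous ones form the LCAG $\widehat G$, which we write
multiplicatively. For $A\subset G$, let
\[
  A^\varepsilon:=\{\chi\in\widehat G\mid \|\chi-1\|_A\le\varepsilon\}.
\]
The set $A$ is \emph{harmonious} if, for each character $\xi$ and each
$\varepsilon>0$, there is a $\varphi\in\widehat G$ with
$\|\xi-\varphi\|_A\le\varepsilon$. We use three textbook facts.
\begin{itemize}\itemsep=2pt
\item[(F1)] $G$ is the dual of $\widehat G$ \cite[Sec.~1.7]{Rud}. Thus the
  $\varepsilon$-duals of subsets of $\widehat G$ lie in $G$, and
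  $A\subset(A^\varepsilon)^\varepsilon$.
\item[(F2)] Finite sets are harmonious. This is Kronecker's theorem
  \cite[Sec.~1.8]{Rud}.
\item[(F3)] There is an \emph{invariant mean} $M$ on $G$, that is, a
  positive, translation invariant linear functional on the space of all
  bounded functions on $G$, with $M(1)=1$ \cite[Thm.~17.5]{HR}.
\end{itemize}
For a character $\chi\ne1$ we have $M(\chi)=0$, because
$M(\chi)=\chi(t)M(\chi)$ for all $t\in G$.

\begin{lemma}\label{lem:finite}
If $A\subset G$ is relatively dense and $0<\varepsilon<\sqrt2$, then
$A^\varepsilon$ is locally finite.
\end{lemma}

\begin{proof}
Write $G=A+K$ with $K$ compact, and put $r:=1-\varepsilon^2/2>0$. Every
$\chi\in A^\varepsilon$ satisfies $\Real\chi\ge r$ on $A$. Fix
$\eta\in\widehat G$, let $\chi_1,\dots,\chi_n\in A^\varepsilon$ be
distinct with $\|\chi_j-\eta\|_K\le r/2$, and set
$p:=\frac1n\sum_j\chi_j$. For $a\in A$ and $k\in K$,
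\[
  |p(a+k)|\ge|p(a)\,\eta(k)|-r/2\ge r/2 .
\]
Hence $1/n=M(|p|^2)\ge r^2/4$. So $\eta$ has a neighbourhood containing
at most $4/r^2$ points of $A^\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:dual}
Suppose that $\vL\subset G$ and all the sets $\vL^\varepsilon$,
$\varepsilon>0$, are relatively dense. Then the sets $\vL^\varepsilon$
with $0<\varepsilon<\sqrt2$ are model sets with compact windows, all in
one cut and project scheme.
\end{proposition}

\begin{proof}
On $\widehat G$, define
$f(\chi):=\max\{\sqrt2-\|\chi-1\|_{\vL},\,0\}$. The sets $\{f>a\}$,
$a>0$, are locally finite by Lemma~\ref{lem:finite}. The triangle
inequality gives $|f(\psi\chi)-f(\chi)|\le\|\psi-1\|_{\vL}$, so
$P_\delta(f)$ contains $\vL^{\delta/2}$. Thus
Proposition~\ref{prop:cps} applies to $f$, and the resulting function $g$
is real-valued. We obtain
\[
  \vL^\varepsilon=\{f\ge\sqrt2-\varepsilon\}
  =\oplam\bigl(\{g\ge\sqrt2-\varepsilon\}\bigr).
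\]
The window is compact since $g\in C_0(H)$, and it is a neighbourhood of
$0$ since $g(0)=f(1)=\sqrt2$.
\end{proof}

\begin{example}
The constant $\sqrt2$ is optimal in Lemma~\ref{lem:finite} and in
Theorem~\ref{thm:main}\,(iv). Let $D$ be an infinite discrete group of
exponent $2$, let $G=\ZZ/4\ZZ\times D$, and let $\vL=\{1\}\times D$. This
coset is relatively dense and satisfies (viii). However, $\vL^{\sqrt2}$
contains the infinite compact set of characters
$(k,x)\mapsto\ii^k\eta(x)$ with $\eta\in\widehat D$. \exend
\end{example}

\section{Almost lattices and rounding}\label{sec:almost}

A relatively dense set $\vL$ is an \emph{almost lattice} if it is locally
finite and $\vL-\vL\subset\vL+F$ for some finite set $F$. Before the
rounding argument, we prove two known lemmas on characters. The first is
the usual reason why $\widehat G$ is locally compact.

\begin{lemma}\label{lem:compact}
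Let $K$ be a neighbourhood of $0\in G$. Every character $\psi$ with
$\|\psi-1\|_K\le1$ is continuous, and the set $K^1$ of these characters
is compact in $\widehat G$.
\end{lemma}

\begin{proof}
Fix $n$. For all $x$ in some neighbourhood of $0$, the points
$x,2x,\dots,nx$ lie in $K$. Then $\psi(x),\dots,\psi(x)^n$ lie in the arc
$|\arg z|\le\pi/3$, which forces $|\arg\psi(x)|\le\pi/(3n)$. The family
in question is therefore equicontinuous. It is closed under pointwise
limits, and hence compact by Ascoli's theorem.
\end{proof}

The second is the stability of characters; compare \cite{Cen,Kaz}.

\begin{lemma}\label{lem:stable}
Let $0<\varepsilon<\sqrt2$, and let $q\colon G\to U(1)$ satisfy
$|q(x+y)-q(x)q(y)|\le\varepsilon$ for all $x,y\in G$. Then there is a
character $\psi$ with $\|\psi-q\|_G\le\varepsilon$.
\end{lemma}

\begin{proof}
Define $\alpha\in(0,\pi/2)$ by $|\ee^{\ii\alpha}-1|=\varepsilon$, and
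write $q(x+y)=q(x)q(y)\,\ee^{\ii c(x,y)}$ with
$c(x,y)\in[-\alpha,\alpha]$. Expanding $q(x+y+z)$ in two ways gives
\[
  c(x,y)+c(x+y,z)=c(y,z)+c(x,y+z)
\]
modulo $2\pi$. Both sides lie in $(-\pi,\pi)$, so they are equal. Put
$b(x):=M(c(x,\cdot))\in[-\alpha,\alpha]$. Taking the mean in $z$ gives
$c(x,y)+b(x+y)=b(y)+b(x)$. Hence $\psi:=q\,\ee^{\ii b}$ is a character,
and $|\psi-q|=|\ee^{\ii b}-1|\le\varepsilon$.
\end{proof}

We come to the central step.

\begin{proposition}\label{prop:key}
Let $\vL$ be relatively dense with $\vL-\vL-\vL$ locally finite, and let
$\varepsilon>0$. There is a compact set $C\subset\widehat G$ such that,
for every character $\xi$, some $\varphi\in C$ satisfies
$\|\xi-\varphi\|_{\vL}\le\varepsilon$.
\end{proposition}

\begin{proof}
We may assume that $\varepsilon\le1/2$. Let $K$ be a compact symmetric
neighbourhood of $0$ with $\vL+K=G$. Choose any map $s\colon G\to\vL$
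such that $x-s(x)\in K$ for all $x\in G$ and $s(x)=x$ for all $x\in\vL$.
The set
\[
  F:=(\vL-\vL-\vL)\cap(K+K+K)
\]
is finite. It contains $s(x+y)-s(x)-s(y)$ for all $x,y\in G$. It also
contains $-s(x)=s(x)-s(x)-s(x)$ for all $x\in K$.

By (F2) and the total boundedness of $U(1)^F$, there is a finite set
$E\subset\widehat G$ such that, on $F$, every character is within
$\varepsilon$ of some element of $E$. Let $C:=E\cdot K^1$, which is
compact by Lemma~\ref{lem:compact}.

Given $\xi$, choose $\eta\in E$ such that $\chi:=\xi\,\overline\eta$
satisfies $\|\chi-1\|_F\le\varepsilon$, and put $q:=\chi\circ s$. The two
properties of $F$ give
\[
  |q(x+y)-q(x)q(y)|\le\varepsilon\quad\text{for all }x,y\in G,
  \qquad\text{and}\qquad \|q-1\|_K\le\varepsilon .
\]
By Lemma~\ref{lem:stable}, there is a character $\psi$ with
$\|\psi-q\|_G\le\varepsilon$. Then $\|\psi-1\|_K\le2\varepsilon\le1$, so
$\psi\in K^1$ by Lemma~\ref{lem:compact}, and $\eta\psi\in C$. Since
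$q=\chi$ on $\vL$,
\[
  \|\xi-\eta\psi\|_{\vL}=\|\chi-\psi\|_{\vL}=\|q-\psi\|_{\vL}
  \le\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (viii). If $\vL\subset\oplam(W)$ with $W$ precompact,
then $\vL-\vL-\vL$ lies in $\oplam(W-W-W)$, which is locally finite by
Lemma~\ref{lem:model}.

(viii) $\Rightarrow$ (ii) and (iii). Proposition~\ref{prop:key} shows
that $\vL$ is harmonious. Applied to continuous $\xi$, it gives
$\widehat G=\vL^\varepsilon\cdot C$, which is (iii).

(iii) $\Rightarrow$ (iv) is Proposition~\ref{prop:dual}, and
(iv) $\Rightarrow$ (v) is trivial.

(v) $\Rightarrow$ (i). So far, we have proved (i) $\Rightarrow$ (iv) in
every LCAG. Apply this to the model set
$\vL^\varepsilon\subset\widehat G$, which is relatively dense by
Lemma~\ref{lem:model}. By (F1), $(\vL^\varepsilon)^\varepsilon$ is then a
model set in $G$ containing $\vL$.

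(iii) $\Rightarrow$ (vi) is trivial.

(vi) $\Rightarrow$ (viii). By the triangle inequality,
$\vL-\vL-\vL\subset(\vL^\varepsilon)^{3\varepsilon}$. As
$3\varepsilon<\sqrt2$, this set is locally finite by
Lemma~\ref{lem:finite}, applied in $\widehat G$.

(vii) $\Leftrightarrow$ (viii). This standard argument is due to Meyer
\cite{Mey}. If (vii) holds, then
$\vL-\vL-\vL\subset\vL+F-\vL\subset\vL+F+F$, which is locally finite. If
(viii) holds, then $\vL$ is locally finite, because
$-\vL\subset\vL-\vL-\vL$. Moreover, if $G=\vL+K$ with $K$ compact, then
$\vL-\vL\subset\vL+F$ for the finite set $F=(\vL-\vL-\vL)\cap K$.

For metrisable $G$, the remaining implication (ii) $\Rightarrow$ (viii)
is Proposition~\ref{prop:harm} in the Appendix.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:key} replaces the autocorrelation argument of
\cite{Str}, and with it van Hove sequences, weak and strong almost
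periodicity, and the enlargement of a scheme by finitely many
translations. Because its conclusion concerns characters, it also
replaces the dual cut and project scheme, which is otherwise used to
pass from (i) to (iii). As no countability is assumed, every step can be
applied to $\widehat G$ as well as to $G$.

The conclusion of Proposition~\ref{prop:key} is a uniform version of
(ii), in which the approximating characters come from a compact set
depending only on $\vL$ and $\varepsilon$. It follows from (viii) and
implies (iii). With this version in place of (ii), all eight conditions
are therefore equivalent in every LCAG.

For compactly generated $G$, it is noted in \cite{Str} that a theorem of
Baake, Lenz and Moody \cite{BLM} adds the uniform discreteness of
$\vL-\vL$ to the list. That result is independent of the present
arguments, and we have not reproved it.

\appendix
\section{Harmonious sets and metrisability}

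Here we prove the last implication of Theorem~\ref{thm:main}, and show
that its hypothesis cannot be replaced by $\sigma$-compactness.

\begin{proposition}\label{prop:harm}
If $G$ is metrisable and $\vL\subset G$ is harmonious, then
$\vL-\vL-\vL$ is locally finite.
\end{proposition}

\begin{proof}
Otherwise, $\vL-\vL-\vL$ contains a sequence of distinct points $x_n$
which converges in $G$. The points $y_n:=x_{n+1}-x_n$ are non-zero and
tend to $0$, and each is a signed sum of six elements of $\vL$. Given a
character $\xi$ and $\varepsilon>0$, choose $\varphi\in\widehat G$ with
$\|\xi-\varphi\|_{\vL}\le\varepsilon$. Then
$|\xi(y_n)-\varphi(y_n)|\le6\varepsilon$ and $\varphi(y_n)\to1$. Hence
$\xi(y_n)\to1$ for every character $\xi$.

Now integrate over the compact group of all characters, with respect to
its Haar probability measure. Dominated convergence gives
$\int\xi(y_n)\,\mathrm{d}\xi\to1$. But each of these integrals is $0$,
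because $y_n\ne0$.
\end{proof}

\begin{example}\label{ex:bohr}
Let $B$ be the Bohr compactification of $\ZZ$, that is, the compact dual
of $U(1)$ with the discrete topology. We write $B$ additively, and embed
$\ZZ$ in it by $\iota(n)(z)=z^n$. The group $G:=\ZZ\times B$ is
$\sigma$-compact, and even compactly generated. The set
\[
  \vL:=\bigl\{\bigl(n,\iota(|n|)\bigr)\bigm| n\in\ZZ\bigr\}
\]
meets each coset of the compact open subgroup $\{0\}\times B$ exactly
once. So it is relatively dense and uniformly discrete.

Let $\xi$ be any character of $G$, and put $w:=\xi(1,0)$ and
$z:=\xi(0,\iota(1))$. The continuous character $(n,b)\mapsto w^n\,b(z)$
agrees with $\xi$ on $\ZZ\times\iota(\ZZ)$, which contains $\vL$. Thus
$\vL$ is harmonious. On the other hand, $\vL-\vL-\vL$ contains
\[
  (0,0)-(n,\iota(n))-(-n,\iota(n))=(0,\iota(-2n))
\]
for every $n\ge0$. These are infinitely many points of the compact set
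$\{0\}\times B$. Hence $\vL$ satisfies condition (ii) of
Theorem~\ref{thm:main}, and none of the other seven. \exend
\end{example}

\begin{thebibliography}{99}

\bibitem{BLM}
M.~Baake, D.~Lenz and R.~V.~Moody, Characterization of model sets by
dynamical systems, \emph{Ergodic Theory Dynam. Systems} \textbf{27}
(2007), 341--382.

\bibitem{BM}
M.~Baake and R.~V.~Moody, Weighted Dirac combs with pure point
diffraction, \emph{J. Reine Angew. Math.} \textbf{573} (2004), 61--94.

\bibitem{Cen}
D.~Cenzer, The stability problem for transformations of the circle,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{84} (1979), 279--281.

\bibitem{HR}
E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis I}, Springer,
Berlin, 1963.

\bibitem{Hru}
E.~Hrushovski, Beyond the Lascar group, arXiv:2011.12009.

\bibitem{Hye}
D.~H.~Hyers, On the stability of the linear functional equation,
\emph{Proc. Nat. Acad. Sci. USA} \textbf{27} (1941), 222--224.

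\bibitem{Kaz}
D.~Kazhdan, On $\varepsilon$-representations, \emph{Israel J. Math.}
\textbf{43} (1982), 315--323.

\bibitem{Kon}
J.~Konieczny, Characterisation of Meyer sets via the Freiman--Ruzsa
theorem, arXiv:2103.02289.

\bibitem{Lag1}
J.~C.~Lagarias, Meyer's concept of quasicrystal and quasiregular sets,
\emph{Commun. Math. Phys.} \textbf{179} (1996), 365--376.

\bibitem{Lag2}
J.~C.~Lagarias, Geometric models for quasicrystals I. Delone sets of
finite type, \emph{Discrete Comput. Geom.} \textbf{21} (1999), 161--191.

\bibitem{Mac1}
S.~Machado, Closed approximate subgroups: compactness, amenability and
approximate lattices, arXiv:2011.01829.

\bibitem{Mac2}
S.~Machado, The structure of approximate lattices in linear groups,
arXiv:2306.09899.

\bibitem{Mey}
Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland,
Amsterdam, 1972.

\bibitem{Moo}
R.~V.~Moody, Meyer sets and their duals, in: \emph{The Mathematics of
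Long-Range Aperiodic Order}, Kluwer, Dordrecht, 1997, pp.~403--441.

\bibitem{Rud}
W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, New York,
1962.

\bibitem{Sch}
J.-P.~Schreiber, Approximations diophantiennes et probl\`emes additifs
dans les groupes ab\'eliens localement compacts, \emph{Bull. Soc. Math.
France} \textbf{101} (1973), 297--332.

\bibitem{She}
D.~Shechtman, I.~Blech, D.~Gratias and J.~W.~Cahn, Metallic phase with
long-range orientational order and no translational symmetry,
\emph{Phys. Rev. Lett.} \textbf{53} (1984), 1951--1953.

\bibitem{Str}
N.~Strungaru, Almost periodic measures and Meyer sets, arXiv:1501.00945.

\end{thebibliography}

\end{document}
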